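\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{The Kauffman Bracket Skein Module Across a Separating Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glue two ideally triangulated $3$-manifolds along a surface of genus at least two. Assume that both triangulations carry a liftable geometric solution of Thurston's equations, or that neither has a closed normal surface other than copies of the boundary. We prove that, for every gluing map, the Kauffman bracket skein module of the result is not tame, and so is not finitely generated.
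\end{abstract}

\maketitle

\section{Introduction}

Skeins are the observables of a quantized $SL_2$ gauge theory. Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} made this precise for a cylinder over a surface with boundary. For a closed manifold $M$, the classical observables are the functions on the character variety $X(M)$. An infinite $X(M)$ forces an essential surface, but there are Haken hyperbolic manifolds whose surfaces are not detected in this way \cite{BZ,GT}. The quantum observables are expected to do better. Detcherry, Kalfagianni and Sikora \cite[Conjecture 1.1]{DKS2} predict that an essential surface always prevents the skein module from being finitely generated over $\bZ[t^{\pm1}]$, and even from being tame. They proved this for Seifert manifolds and whenever $X(M)$ is infinite. The hyperbolic examples in \cite{BD,Kal} have infinite $X(M)$. For some examples with finite $X(M)$, see \cite{BD} and \cite[Example 5.5]{GS}.

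We obtain the predicted conclusion from the two sides of a separating surface $F$ of genus $g\geq2$, with no assumption on the gluing map or on $X(M)$. It is enough that both sides have ideal triangulations with liftable geometric solutions of Thurston's equations. It is also enough that both have ideal triangulations whose closed normal surfaces are all boundary parallel. For instance, every gluing of two of the hyperbolic manifolds of \cite{FMP} is covered.

The proof compares two facts. If the skein module is tame, then links that miss $F$ span it at generic $t$. On the other hand, under our hypotheses it has a nonzero quotient in which every link meeting $F$ in fewer than $2g-2$ points vanishes. The first fact holds for all separating surfaces. We do not know how to remove the hypotheses from the second, so this paper does not settle the whole conjecture.

The quotient is computed with a version of Dimofte's quantum gluing module \cite{Dim}. Maps from skein modules to gluing modules of cusped manifolds are constructed in \cite{GY,PP,BJ}. We need such a map for tangles that end on a boundary of higher genus, and we build it by inverting arcs, as Muller \cite{Mu} does for surfaces.

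Section \ref{skeins} defines the quotient, and Section \ref{characters} shows that it obstructs tameness. Section \ref{triangulations} attaches operators to the edges of a triangulation. Section \ref{estimates} proves that the skein module survives when they are inverted, and Section \ref{tori} identifies the result. The main theorem is in Section \ref{gluing}.

\section{Kauffman Bracket Skein Modules}\label{skeins}

Let $K(M)$ be the skein module over $\bZ[t^{\pm1}]$ of an oriented $3$-manifold. A crossing equals $t$ times one smoothing plus $t^{-1}$ times the other, and a trivial loop equals $-t^2-t^{-2}$. Write $K(M;A)$ for $K(M)\otimes A$, and put $\bK=\bC(t)$. Coefficients lie in $\bK$ unless we say otherwise.

Let $S$ be a connected subsurface of the boundary of an oriented $3$-manifold $N$, and consider framed tangles in $N$ that end at $n$ framed points of $S$. A \emph{turnback} is obtained from a tangle with fewer than $n$ endpoints by attaching a tangle in a collar $S\times I$. Define $B_n(N,S)$ to be the skein module of these tangles modulo turnbacks.

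Framed braids in the collar act on $B_n(N,S)$. A counterclockwise half twist of two endpoints, seen from outside $N$, acts as $t$. A full twist of a framing acts as $-t^{\pm3}$. Substituting these scalars in the presentation of the framed braid group \cite{BG} gives the following.

\begin{fact}\label{braids}
Let $n\geq2$, and let $S$ be a closed surface of genus $g$ with finitely many holes. Up to a factor $\pm t^j$, a braid is determined by its class in $H_1(S)$. If $x_a$ and $x_b$ have classes $a$ and $b$, then $x_ax_b=t^{\pm2a\cdot b}x_bx_a$, the sign being fixed by the orientation. Let $Y_p$ carry one endpoint counterclockwise around the hole $p$, framed so as to become trivial when the hole is filled. Then
\begin{equation}\label{anomaly}
\prod_pY_p=t^{-(2n+4-4g)}.
\end{equation}
\end{fact}

Equation \eqref{anomaly} is the surface relation. The other endpoints contribute $t^{2(n-1)}$, the $g$ commutators contribute $t^{2g}$, and the framing contributes $(-t^3)^{2-2g}$. If there are no holes, the left side is $1$. For the sphere this relation is due to Hoste and Przytycki \cite{HP}, and the case $g=1$, $n=2$ appears in \cite{BD}.

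From now on $M=N_1\cup_FN_2$ is closed, connected and oriented, $F$ is connected of genus $g\geq2$, and $n_0=2g-2$. For a framed loop $h$ in $F$, let $y_h=x_h\otimes x_h$ move an endpoint around $h$ on both sides. Define
\[
V=\bigl(B_{n_0}(N_1,F)\otimes B_{n_0}(N_2,F)\bigr)\Big/\sum_h\operatorname{im}(y_h-1).
\]
The two sides induce opposite orientations on $F$, so the scalars in Fact \ref{braids} cancel. Thus the $y_h$ commute, and it suffices to let $h$ run through a basis of $H_1(F)$.

\begin{proposition}\label{quotient}
There is a surjection $K(M;\bK)\to V$ that kills every link meeting $F$ in fewer than $n_0$ points.
\end{proposition}

\begin{proof}
Consider tangles in $F\times I$ with $n\geq2$ points at each end. We claim that, modulo tangles that factor through fewer points, they are spanned by braids. Project to $F$ and resolve all crossings. The components of the resulting diagram can be placed at different heights. If an arc joins two points at the same end, the tangle factors through $n-2$ points. Otherwise it is a product of braids and of tangles made of vertical strands and one horizontal loop. The skein relation between that loop and a vertical strand gives two braids. This proves the claim.

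The module $K(M;\bK)$ is the tensor product of the tangle modules of $N_1$ and $N_2$ over the category of tangles in $F\times I$ \cite{Wal,GJS}. If $n>n_0$, then \eqref{anomaly} shows that the identity of $n$ points is a combination of tangles that factor through fewer points. By induction, every object is a retract of a sum of objects with at most $n_0$ points. The tensor product may therefore be taken over those objects alone.

Send a pair of tangles to its class in $V$ if they have $n_0$ endpoints, and to zero if they have fewer. By the claim, this respects all the relations.
\end{proof}

\section{Characters}\label{characters}

Following \cite{DKS1}, call $K(M)$ \emph{tame} if $K(M;\bQ[t^{\pm1}])$ is a direct sum of cyclic modules and, for some odd $r$, contains no copy of $\bQ[t^{\pm1}]/(\Phi_{2r})$. Here $\Phi_{2r}$ is the cyclotomic polynomial. A finitely generated $K(M)$ is tame. Let $\bC[X(M)]$ be the coordinate ring of the $SL_2(\bC)$-character scheme, nilpotents included.

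\begin{fact}\label{classical}
At $t=-1$, sending a link to the product of the negative traces of its components identifies $K(M;\bC)$ with $\bC[X(M)]$ \cite{Bul,PS}. If $K(M)$ is tame, then $X(M)$ is finite \cite[Theorem 1.1]{DKS1}.
\end{fact}

\begin{proposition}\label{span}
If $X(M)$ is finite, then $\bC[X(M)]$ is spanned by links disjoint from $F$.
\end{proposition}

\begin{proof}
Put $G_0=\pi_1F$ and $G_i=\pi_1N_i$. Since $\bC[X(M)]$ is finite dimensional, it is enough to show that traces of elements of $G_1$ and $G_2$ separate points and tangent vectors. Finiteness has two consequences.
\begin{enumerate}
\item[(i)] We have $b_1(M)=0$. Hence a homomorphism $G_i\to\bC$ that vanishes on $G_0$ is zero.
\item[(ii)] A connected family of representations has constant character. If it is also constant and irreducible on $G_2$, then it is constant.
\end{enumerate}
One source of connected families is bending, that is, conjugating $\rho|_{G_1}$ by the centralizer of $\rho(G_0)$ in $GL_2(\bC)$.

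\emph{A representation that is reducible on both $G_1$ and $G_2$ is reducible.} If it were not, then in some basis it would be upper triangular on $G_1$, lower triangular on $G_2$, and diagonal on $G_0$. Scaling the lower left entries to zero would contradict (ii).

\emph{Irreducible characters.} We may now assume that $\rho$ is irreducible on $G_2$. By bending, $\rho(G_1)$ commutes with the centralizer of $\rho(G_0)$. Let $\rho'$ be either a representation over $\bC$ or a deformation of $\rho$ over $\bC[\epsilon]/(\epsilon^2)$, with the same traces as $\rho$ on $G_1$ and $G_2$. Conjugate so that $\rho'=\rho$ on $G_2$. We show that they agree on $G_1$.

If $\rho|_{G_1}$ is irreducible, then $\rho'|_{G_1}$ is its conjugate by a matrix centralizing $\rho(G_0)$. So the two are equal.

Suppose that $\rho|_{G_1}$ is reducible and that all eigenvalues on $G_0$ are $\pm1$. Then $\rho(G_0)$ generates a commutative algebra. This algebra is its own double centralizer, so it contains $\rho(G_1)$. Over $\bC$ it also contains $\rho'(G_1)$, and $\rho'\rho^{-1}$ is a unipotent homomorphism on $G_1$, which is trivial by (i). Over $\bC[\epsilon]/(\epsilon^2)$ the difference is a cocycle that vanishes on $G_0$. Its coefficient module has a filtration with trivial quotients, so (i) applies again.

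In the remaining case, some $\rho(h)$ with $h\in G_0$ is diagonal with distinct eigenvalues, and $\rho|_{G_1}$ is upper triangular. Denote matrix entries by $a,b,c,d$. For $u\in G_1$, the traces of $u$ and $hu$ determine $a'(u)$ and $d'(u)$. Thus $a'=a$ and $d'=d$, whence $b'(u)c'(w)=0$ for $u,w\in G_1$. Now $b'-b$ is a cocycle vanishing on $G_0$. Adding its multiples to $b$, after removing the factor $\epsilon$ if there is one, gives a family of representations. So $b'=b$ by (ii). If $b\neq0$ then $c'=0$. If $b=0$, the same argument applies to $c'$.

\emph{Reducible characters.} Suppose $\chi+\chi^{-1}$ and $\psi+\psi^{-1}$ agree on $G_1$ and $G_2$. We may assume that $\psi=\chi$ on $G_2$ and $\psi=\chi^{-1}$ on $G_1$. Then $\chi^2=1$ on $G_0$, so bending joins the two representations and the characters are equal.

It remains to treat tangent vectors at $\chi+\chi^{-1}$. If $\chi^2=1$, the point is reduced because $H^1(M;\mathfrak{sl}_2)=0$. Otherwise choose $h$ with $\chi(h)^2\neq1$, in $G_0$ if possible. If that is impossible, bending and the first step show that $\chi^2=1$ on one side, say $G_1$, and we take $h\in G_2$.

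In a basis diagonalizing $h$, the functions $a(u)$, $d(u)$ and $b(u)c(w)$ lie in the local ring of the point. They are determined by traces of words in $u,w,h$. Take a tangent vector that annihilates the traces of $G_1$ and $G_2$. Along it, $b(u)c(w)=\epsilon\beta(u,w)$, where $\beta$ is a twisted cocycle in each variable. Moreover $\beta$ vanishes on $G_i\times G_i$ whenever $h\in G_i$.

Suppose $h\in G_0$ and $\beta(u_1,u_2)\neq0$ with $u_i\in G_i$. Use $\beta(\cdot,u_2)$ as upper right entry on $G_1$, and $\beta(u_1,\cdot)$ as lower left entry on $G_2$. The resulting representation is irreducible, but reducible on both sides, which is impossible. The same holds with the sides exchanged, so $\beta=0$. Suppose instead that $\chi^2=1$ on $G_1$. Then by (i) a cocycle vanishing on $G_2$ vanishes everywhere, and again $\beta=0$.

It follows that $a$ and $d$ are homomorphisms. They are constant in $\epsilon$ since $b_1(M)=0$. Hence the tangent vector is zero.
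\end{proof}

\begin{proposition}\label{obstruction}
If $K(M)$ is tame, then $K(M;\bK)$ is spanned by links disjoint from $F$. In particular $V=0$.
\end{proposition}

\begin{proof}
The quotient of $K(M;\bQ[t^{\pm1}])$ by its torsion is free. By Fact \ref{classical} and Proposition \ref{span}, its reduction modulo $t+1$ has a finite basis of links disjoint from $F$. Their determinant is nonzero, so they are a basis over $\bK$. Now apply Proposition \ref{quotient}.
\end{proof}

\section{Ideal Triangulations}\label{triangulations}

Let $N$ be one of the $N_i$. Fix an ideal triangulation with $T$ tetrahedra and $E$ edges, so that $T=E+g-1$. Truncate the vertices and remove an open tube around each edge. What remains is a handlebody $H$, made of $T$ balls glued along $2T$ face discs. Its boundary consists of $E$ annuli, with cores $\gamma_e$, and a surface $\Sigma$, which is $F$ with $2E$ holes. Each ball meets $\Sigma$ in four hexagons.

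Keep the endpoints of all tangles in a small disc inside one hexagon. Two kinds of operators act on $\bigoplus_{n\geq2}B_n(H,\Sigma)$. The braid $x_h$ carries the first endpoint around a framed loop $h$. The operator $\lambda_e$ adds an arc parallel to $e$, closer to the annulus than the rest of the tangle, and leads its ends to the disc along chosen paths. Other choices change $\lambda_e$ by a braid.

Interchanging two of these operators changes only crossings between strands that run out to endpoints. It therefore multiplies the result by a power of $t$, whose exponent is a signed count of those crossings. For example, let $p$ be a hole at an end of $e$. A loop made around $p$ before the arc is added also encloses the arc, so
\begin{equation}\label{weyl}
\lambda_eY_p=t^2Y_p\lambda_e.
\end{equation}
We may thus invert all the $\lambda_e$. Call the resulting graded module $\cB$.

Moving the arc $\lambda_e$ once around its annulus is an isotopy, and it carries the two ends around their holes in opposite senses. Hence the two operators $Y_p$ at the ends of $e$ agree on $\cB$. Denote them by $Y_e$.

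Let $s$ be a horizontal strand passing in front of the vertical arc $\lambda_e$. The skein relation reads
\begin{equation}\label{cut}
\lambda_es=tU+t^{-1}U'.
\end{equation}
In $U$ the left half of $s$ runs up to $\Sigma$ and the right half runs down. In $U'$ the directions are reversed.

\begin{proposition}\label{cyclic}
The empty tangle generates $\cB$ under the $x_h$ and $\lambda_e^{\pm1}$.
\end{proposition}

\begin{proof}
Suppose a strand crosses a face disc. Move the crossing point next to an edge $e$ of the face and apply \eqref{cut}. Outside a collar of $\Sigma$, both terms meet the face discs in one point fewer. Repeating this, we reach a combination of braids applied to tangles that lie in the balls.

In each ball, put the endpoints on a circle that follows four edges of the tetrahedron through all four hexagons. Expand the tangle in crossingless matchings of that circle. Each matching is either a turnback or a union of arcs parallel to edges.
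\end{proof}

\begin{proposition}\label{slides}
The map $B_n(H,\Sigma)\to\cB$ induces a map, commuting with braids,
\[
B_n(N,F)\to\cB\Big/\sum_e(Y_e-1)\cB.
\]
\end{proposition}

\begin{proof}
Every tangle or turnback in $N$ can be pushed to a tangle or turnback in $H$. So $B_n(N,F)$ is the quotient of $B_n(H,\Sigma)$ by handle slides. A slide replaces a strand $s$ passing in front of a tube by a strand $s'$ passing behind it.

Move $\lambda_e$ to the back of the tube, resolve its crossing with $s'$, and return the endpoints. In each term one strand has gone once around a hole, and we get
\[
\lambda_es'=t^{-1}Y_e^{-1}U+tY_eU'.
\]
No further framing factor can occur, because filling in the tube must give the skein relation for the opposite crossing to \eqref{cut}. Using \eqref{weyl},
\[
s-s'=t(1-Y_e^{-1})\lambda_e^{-1}U+t^{-1}(1-Y_e)\lambda_e^{-1}U'. \qedhere
\]
\end{proof}

\section{Temperley--Lieb Estimates}\label{estimates}

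We now show that inverting the $\lambda_e$ does not destroy everything. The method is to color the curves $\gamma_e$ with a large Jones--Wenzl idempotent. Limits of this kind were studied by Frohman and Kania-Bartoszy\'nska \cite{FK}.

The double $DH$ of $H$ is a connected sum of copies of $S^1\times S^2$. The face discs double to spheres.

\begin{fact}\label{evaluation}
There is a linear functional $\langle\ \rangle$ on $K(DH;\bQ(t))$ with $\langle\emptyset\rangle=1$. It is computed by fusing the strands through each sphere, keeping only the trivial color, and multiplying the brackets of the resulting networks \cite{HP,YM}.
\end{fact}

\begin{proposition}\label{nonzero}
The module $\cB$ is nonzero.
\end{proposition}

\begin{proof}
It suffices to work over $\bQ(t)$. Specialize to $t=i\sigma$, where $\sigma>0$ is small and transcendental. The loop value is $\sigma^2+\sigma^{-2}>2$, so the Temperley--Lieb category is a $C^*$-category. Let $\gamma(c)$ be the union of the $\gamma_e$, framed by $\partial H$, each with color $c=2m$. The quantum dimension $\Delta_c$ is comparable to $\sigma^{-2c}$. All implied constants below are independent of $c$.

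We have $\langle\gamma(c)\rangle=(\mathrm{Tet}/\theta^2)^T$, with all colors equal to $c$. The formulas of \cite{KL} give
\[
\frac{\mathrm{Tet}}{\theta^2}=\frac{[m]!^6}{[3m+1]!^2}\sum_{j=0}^m\frac{(-1)^j[4m-j+1]!}{[m-j]!^4\,[j]!^3}.
\]
Put $q=\sigma^4$. The $j$-th term, with its prefactor, has absolute value $q^{m+j(3j+1)/2}$ times a number that tends to $1$ as $q\to0$, uniformly in $m$ and $j$. For small $\sigma$ the term $j=0$ dominates the sum. Hence $|\langle\gamma(c)\rangle|$ is comparable to $\Delta_c^{-T}$.

Next let $J$ be a link with a diagram on $\partial H$ that crosses the $\gamma_e$ a total of $r$ times. We claim that
\begin{equation}\label{bound}
\langle J\cup\gamma(c)\rangle=O(\sigma^{-rc}\Delta_c^{-T}).
\end{equation}
At each sphere insert an orthonormal basis of invariant vectors. Three strands there have color $c$ and a fixed number have color $1$, so the basis has bounded size. We obtain boundedly many products of $T$ tetrahedral networks, each with four unit vectors as vertices.

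Cut such a network into two halves with two vertices each. Build up one half from one of its vertices. Attach the other vertex as a morphism whose only input is the edge of color $c$ between them. That color is irreducible, so this morphism has norm $\Delta_c^{-1/2}$. Cups, caps and mutual crossings of strands of color $1$ have bounded norm. A crossing of colors $1$ and $c$ acts on the two summands by scalars of absolute value $\sigma^{\pm c}$ and $\sigma^{\mp(c+2)}$, so its norm is $O(\sigma^{-c})$. The Cauchy--Schwarz inequality for the two halves now gives \eqref{bound}.

The same bound holds if $J$ is any link that meets $\partial H$ in $r$ points, all in $\Sigma$. To see this, let $\kappa_e$ be the double of the arc $\lambda_e$. It is a meridian of $\gamma_e$, so adding it multiplies the evaluation by $-t^{2c+2}-t^{-2c-2}$. Apply the procedure of Proposition \ref{cyclic} in both copies of $H$, adding one $\kappa_e$ at each step and keeping the turnbacks. Suppose it takes $l$ steps. Each resulting link lies in a collar of $\Sigma$, except for at most $(r+2l)/2$ arcs on each side that are parallel to edges. It therefore satisfies \eqref{bound} with $r+2l$ in place of $r$. Dividing by the $l$ meridian factors restores $r$.

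If $\cB=0$, then some union of $l$ arcs $\lambda_e$ is a combination of turnbacks. Close it up with its mirror image. A product of $l$ meridians then equals a combination of links meeting $\Sigma$ in at most $2l-2$ points. The evaluation of the product is comparable to $\sigma^{-2lc}\Delta_c^{-T}$, while that of the combination is $O(\sigma^{-(2l-2)c}\Delta_c^{-T})$. This is impossible for large $c$.
\end{proof}

\section{Modules over Quantum Tori}\label{tori}

On the part of $\cB$ of degree $n_0$, equation \eqref{anomaly} says that $(\prod_eY_e)^2=1$. Let $P$ be the subspace of this part on which $\prod_eY_e=1$. Multiplying each tangle by $-1$ for every intersection with a fixed face disc exchanges $P$ with the other eigenspace, because a face has three edges. So $P\neq0$ by Proposition \ref{nonzero}.

The $x_h$ and the $\lambda_e\lambda_{e'}^{-1}$ act on $P$. Let $\cQ$ be the quantum torus over $\bC[t^{\pm1}]$ that they define, including the central relations that identify the two ends of each edge and set $\prod_eY_e=1$. Its lattice of monomials $L$ is free of rank
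\[
2g+(E-1)+(E-1)=2T.
\]
Monomials commute up to $t^{\omega}$, where $\omega$ is an alternating form on $L$.

\begin{proposition}\label{presentation}
Each tetrahedron $\tau$ determines monomials $Z_\tau,Z'_\tau\in\cQ$ such that $Z_\tau Z'_\tau=t^{\pm4}Z'_\tau Z_\tau$, with the sign fixed by the orientation. Monomials from different tetrahedra commute. The module
\[
\cP=\cQ\Big/\sum_\tau\cQ(Z_\tau+Z'_\tau-1)
\]
is free over $\bC[t^{\pm1}]$, and $\bK\otimes\cP\cong P$. Its generator $v$ corresponds to the projection to $P$ of a tangle.
\end{proposition}

\begin{proof}
Number the vertices of $\tau$ compatibly with the orientation. For each edge $ij$, let $\lambda_{ij}$ add the corresponding arc in the ball of $\tau$. Lead its ends to the centers of their hexagons, and from there along one fixed path per hexagon. Put
\[
\Pi_1=\lambda_{01}\lambda_{23},\qquad\Pi_2=\lambda_{02}\lambda_{13},\qquad\Pi_3=\lambda_{03}\lambda_{12}.
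\]
Up to factors $\pm t^j$, define $Z_\tau=\Pi_3^{-1}\Pi_1$ and $Z'_\tau=\Pi_3^{-1}\Pi_2$.

Each $\Pi_i$ has one end in each hexagon, so the fixed paths cancel in these ratios and contribute nothing to commutators. What remains lies in the ball of $\tau$. Hence different tetrahedra commute. At the center of a hexagon, exchanging the order of two arcs is a half twist. So the commutator of $Z_\tau$ and $Z'_\tau$ receives $t^{\pm1}$ from each hexagon, according to the cyclic order of $\Pi_1,\Pi_2,\Pi_3$ around it. That order is the same in all four hexagons.

It follows that the $Z_\tau$ and $Z'_\tau$ span a sublattice $L_0$ of rank $2T$, on which $\omega/4$ is unimodular. In particular $L_0$ has finite index and $\omega$ is nondegenerate.

Let $v$ be the projection to $P$ of a product of $g-1$ arcs. The three tangles $\Pi_i\emptyset$ satisfy the skein relation. After fixing the factors $\pm t^j$, this gives $(Z_\tau+Z'_\tau-1)v=0$. By Proposition \ref{cyclic}, $P$ is a quotient of $\bK\otimes\cP$. Since $P\neq0$, the isomorphism will follow once we show that $\bK\otimes\cP$ is simple.

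Consider first a single pair with $Z'Z=qZZ'$, where $q=t^{\pm4}$. The module defined by $(Z+Z'-1)v=0$ is spanned over $\bC[t^{\pm1}]$ by the $Z^iv$ for $i\in\bZ$ and the $(Z')^{-j}v$ for $j>0$. It maps to $\bK(Z)$, with $v\mapsto1$ and
\[
(Z'f)(Z)=(1-Z)f(qZ).
\]
The images of the spanning elements are independent, so the module is free. Over $\bK$, a nonzero submodule meets $\bK[Z^{\pm1}]$ in a nonzero ideal $(f)$. This ideal contains $(1-Z/q)(Z')^{-1}f=f(Z/q)$. Hence $f$ is a unit, and the module is simple.

A nonzero map to the twist of this module by $(Z,Z')\mapsto(\alpha Z,\beta Z')$ gives a rational function $\varphi$ with
\[
\varphi(qZ)/\varphi(Z)=\bigl(\beta(1-\alpha Z)/(1-Z)\bigr)^{\pm1},
\]
after inverting $\alpha$ or $\beta$ if necessary. The zeros and poles force $\alpha\in q^{\bZ}$, and the value at $Z=0$ forces $\beta\in q^{\bZ}$. If $\alpha=\beta=1$ then $\varphi$ is constant. So the tensor product over all $\tau$ is simple over the torus of $L_0$.

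Restricted to that torus, $\cP$ is a direct sum of twists of this tensor product, one for each class in $L/L_0$. This proves freeness. The twist by $l$ is isomorphic to the original only if $\omega(l,L_0)\subset4\bZ$, that is, only if $l\in L_0$. The summands over $\bK$ are therefore simple, pairwise nonisomorphic, and permuted transitively by $L$. Hence $\bK\otimes\cP$ is simple.
\end{proof}

Let $\mathcal W_r$ have invertible generators $y_1,\dots,y_r,u_1,\dots,u_r$, which commute except that $u_iy_i=qy_iu_i$. Here $q$ is a nontrivial power of $t$, and the coefficients are rational functions of $t$ over a field of characteristic zero. A module is \emph{holonomic} if it is finitely generated and has Gelfand--Kirillov dimension at most $r$.

\begin{fact}\label{holonomic}
Submodules and quotients of holonomic modules are holonomic. If $W$ is holonomic and $a$ is a nonzero constant, then $W/(y_1-a)W$ is holonomic over the remaining $r-1$ pairs of generators \cite{Sab,GL}.
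\end{fact}

A quantum torus with nondegenerate $\omega$ contains some $\mathcal W_r$ with finite index, and we use the same terminology for its modules. The next proposition is the reason that the two sides of $F$ need not have matching holonomy.

\begin{proposition}\label{fiber}
Let $W$ be a holonomic $\mathcal W_r$-module that is not a torsion module over $\bK[y_1^{\pm1},\dots,y_r^{\pm1}]$. Then $W\neq\sum_i(y_i-1)W$.
\end{proposition}

\begin{proof}
Localize $W$ to the field $\bK'=\bK(y_2,\dots,y_r)$. This amounts to adjoining constants $a_2,\dots,a_r$ and setting $y_i=a_i$. By Fact \ref{holonomic}, the result is holonomic over the pair $y_1,u_1$. Let $W'$ be its quotient by $\bK'[y_1^{\pm1}]$-torsion. Then $W'$ is nonzero and spans a finite dimensional vector space over $\bK'(y_1)$.

Write $W'=\sum_ju_1^jW_0$, where $W_0$ is a finitely generated $\bK'[y_1^{\pm1}]$-submodule spanning the same space. The modules $W_0$ and $u_1W_0$ have the same localization at all but finitely many points. The powers of $q$ are distinct. So the localization of $u_1^jW_0$ at $y_1=1$ is independent of $j$ for $j\gg0$, and likewise for $j\ll0$.

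The localization of $W'$ at $y_1=1$ is therefore finitely generated and nonzero. By Nakayama's lemma, $W'\neq(y_1-1)W'$. Hence $W/(y_1-1)W$ satisfies the hypotheses with $r-1$ in place of $r$, and we finish by induction.
\end{proof}

\section{Gluing and Tameness}\label{gluing}

Give each tetrahedron of $N$ a shape $z_\tau\in\bC\setminus\{0,1\}$. Developing the tetrahedra gives a representation $\pi_1H\to PSL_2(\bC)$ with a flat invariant line over $\Sigma$. The lines at the two ends of each edge are distinct. The shapes solve Thurston's equations if their product around every edge is $1$, and then the representation descends to $\pi_1N$. A solution is \emph{geometric} if every $z_\tau$ has positive imaginary part. The angle around an edge may be any multiple of $2\pi$. A solution is \emph{liftable} if the representation of $\pi_1N$ lifts to $SL_2(\bC)$. This is automatic when $H^2(N;\bZ/2)=0$.

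For any shapes, lift the representation of the free group $\pi_1H$. At $t=-1$, a tangle defines a tensor, which we contract with vectors in the invariant line. Turnbacks give zero. Up to sign, $x_h$ multiplies this evaluation by an eigenvalue of $h$, and $\lambda_e$ multiplies it by the nonzero determinant of the vectors at the ends of $e$. These are the Ptolemy coordinates of \cite{GTZ}. After changing the lift across one face if necessary, we have $\prod_eY_e=1$, and we obtain a character of $\cQ/(t+1)$.

It follows that $\cQ/(t+1)$ is commutative, so it is the coordinate ring of a torus. The equations $Z_\tau+Z'_\tau=1$ cut out a smooth subvariety of dimension $T$, \'etale over a product of $T$ curves. They evaluate to the Pl\"ucker relations. Thus $Z_\tau$ evaluates to a cross ratio of the vertices of $\tau$, taken in the same order for every $\tau$.

Now triangulate both $N_1$ and $N_2$, oriented as submanifolds of $M$. From here on $\cQ$, $\cP$ and $v$ denote the tensor products of the objects for the two sides, and $L$ denotes the sum of the lattices. Let $\mathcal Z$ be the product of the two subvarieties, so that $\cP/(t+1)=\bC[\mathcal Z]$.

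Let $D\subset L$ be spanned by the $Y_e$ of both sides and by the $y_h$, where $h$ runs through a basis of $H_1(F)$ that avoids all holes. These monomials commute. The rank of $D$ is $(E_1-1)+(E_2-1)+2g=T_1+T_2$, so $D\otimes\bQ$ is Lagrangian for $\omega$. Let $\bT$ be the torus with characters $D$, and let
\[
\mu:\mathcal Z\to\bT
\]
be the restriction map. Its source and target have the same dimension.

\begin{proposition}\label{criterion}
Suppose that some point of $\mathcal Z$ at which all $Y_e=1$ is isolated in its fiber of $\mu$. Then $V\neq0$.
\end{proposition}

\begin{proof}
Let $G$ be the quotient of $\bK\otimes\cP$ by the images of the $Y_e-1$. By Proposition \ref{presentation}, $\bK\otimes\cP$ is holonomic. Choose a sublattice of finite index in $L$ with a symplectic basis that contains multiples of the independent $Y_e$, and of a symplectic basis of $H_1(F)$ for each side. Fact \ref{holonomic} then shows that $G$ is holonomic over the torus generated by the $x_h$ of the two sides.

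By Proposition \ref{slides}, $B_{n_0}(N_1,F)\otimes B_{n_0}(N_2,F)$ maps to $G$. Its image $W$ is a holonomic submodule containing $v$. The operators $y_h$ and $x_h\otimes x_h^{-1}$ generate a copy of $\mathcal W_{2g}$ of finite index, and $V$ surjects onto $W/\sum_h(y_h-1)W$. By Proposition \ref{fiber}, it suffices to show that no nonzero Laurent polynomial in the $y_h$ kills $v$ in $G$.

Let $\mathfrak m\subset\cQ$ be the ideal of the given point. It is generated by $t+1$ and by elements that are central modulo $t+1$. It therefore has the Artin--Rees property \cite[\S4.2]{MR}, and $\mathfrak m$-adic completion is exact on finitely generated modules. So the completion $\widehat\cP$ has no $(t+1)$-torsion, and $\widehat\cP/(t+1)$ is the completed local ring of $\mathcal Z$.

The completion is a module over
\[
A=\bC[[\,t+1,\ Y_e-1,\ y_h-a_h\,]],
\]
where $a_h$ is the value of $y_h$ at the point, and one $Y_e$ is omitted on each side. The point is smooth and isolated in its fiber, so its completed local ring is finite and free over $A/(t+1)$. Hence $\widehat\cP$ is free over $A$, with $v$ as a member of a basis.

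Suppose that $f(y)v=0$ in $G$. After clearing denominators, $fv\in\sum_e(Y_e-1)\cP$. Then $f$ lies in the ideal of $A$ generated by the $Y_e-1$. Since $f$ involves only $t$ and the $y_h$, it is zero.
\end{proof}

\begin{theorem}\label{main}
Let $N_1$ and $N_2$ be compact, connected, oriented $3$-manifolds with connected boundaries of genus $g\geq2$. Suppose that they have ideal triangulations satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] Each has a liftable geometric solution of Thurston's equations.
\item[(b)] Neither contains a closed embedded normal surface with a quadrilateral.
\end{enumerate}
Let $M=N_1\cup_FN_2$ be formed with any orientation-reversing homeomorphism of the boundaries. Then $K(M;\bQ(t))$ is not spanned by links that meet $F$ in fewer than $2g-2$ points. The module $K(M)$ is not tame, and in particular it is not finitely generated over $\bZ[t^{\pm1}]$.
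\end{theorem}

\begin{proof}
By Propositions \ref{quotient} and \ref{obstruction}, it is enough to verify the hypothesis of Proposition \ref{criterion}. The form
\[
\Omega=\sum_\tau d\log Z_\tau\wedge d\log Z'_\tau
\]
is dual to $\omega$, up to a constant, and it vanishes on $\mathcal Z$.

We first use the positivity argument of Neumann and Zagier \cite{NZ}. Take a point at which all shapes have positive imaginary part. A tangent vector $\xi$ to $\mathcal Z$ has logarithmic coordinates $\xi_\tau$ and $\xi_\tau Z_\tau/(Z_\tau-1)$. The numbers $Z_\tau/(Z_\tau-1)$ all lie in the same open half plane, upper or lower. Therefore $\Omega(\xi,\bar\xi)\neq0$ unless $\xi=0$. On the other hand, the annihilator of $D$ is isotropic and closed under conjugation. So $d\mu(\xi)=0$ implies $\xi=0$, and $\mu$ is \'etale at the point.

In case (a), the lifted solutions give such a point with all $Y_e=1$, and we are done.

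In case (b), choose any shapes with positive imaginary parts, and let $\mathcal Z^0$ be the component of $\mathcal Z$ through the corresponding point. Then $\mathcal Z^0\to\bT$ is dominant and generically finite. Let $\overline{\mathcal Z}$ be the normalization of $\bT$ in the function field of $\mathcal Z^0$. It is finite and surjective over $\bT$.

Call a prime divisor of $\overline{\mathcal Z}$ \emph{bad} if some monomial of $L$ has a zero or pole along it. There are finitely many bad divisors. Away from them all monomials are regular, so the birational map $\mathcal Z^0\to\overline{\mathcal Z}$ has a regular inverse. The points it produces are isolated in their fibers of $\mu$. The subtorus $\bT_1\subset\bT$ on which all $Y_e=1$ is irreducible. It therefore suffices to show that $\bT_1$ is not contained in the image of a bad divisor.

Suppose that it is, and let $\nu:L\to\bZ$ be the order of vanishing along that divisor. Then $\nu\neq0$ and $\nu(D)=0$. Since $D\otimes\bQ$ is Lagrangian, a nonzero multiple of $\nu$ equals $\omega(l,\cdot)$ for some $l\in D$. The residue of $\Omega$ along the divisor is a nonzero multiple of $d\log l$. As $\Omega$ vanishes, the monomial $l$ is constant on the divisor, and hence on $\bT_1$. So $l$ is a product of the $Y_e^{\pm1}$. These commute with all braids, whence $\nu(x_h)=0$ for every loop $h$ on either side.

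Thus $\nu$ is given by integers $\nu_e$ attached to the edges, defined up to a constant on each side. On at least one side they are not all equal. On that side put $w_e=C-2\nu_e$, where $C$ is large and even. The equation $Z_\tau+Z'_\tau=1$ shows that the largest of
\[
w_{01}+w_{23},\qquad w_{02}+w_{13},\qquad w_{03}+w_{12}
\]
is attained at least twice in each tetrahedron. The weights are even and satisfy the triangle inequalities on faces. They are therefore the edge weights of a closed embedded normal surface. A normal surface made only of triangles consists of parallel copies of $F$ and has constant weights. So this surface has a quadrilateral, contrary to (b).
\end{proof}

A triangulation with a single edge satisfies (b), since the three sums above are then equal. Frigerio, Martelli and Petronio \cite{FMP} show that the manifolds with such a triangulation and boundary of genus $g\geq2$ are hyperbolic with geodesic boundary, and that their number grows at least exponentially with $g$. Every gluing of two of them is a closed Haken hyperbolic manifold, and Theorem \ref{main} applies to it. Each piece has the homology of a handlebody, so these gluings include integral homology spheres.

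Condition (a) holds when every edge has degree divisible by six and $H^2(N_i;\bZ/2)=0$. In that case all tetrahedra can be taken regular.

Finally, suppose that $M$ is as in Theorem \ref{main} and that $X(M)$ is finite. Detcherry shows that links forming a basis of $\bC[X(M)]$ remain independent over $\bQ(t)$ \cite[Corollary 4.2 and Theorem 1.5]{Det}. By Proposition \ref{span} they can be chosen to miss $F$, so they vanish in $V$. Hence
\[
\dim_{\bQ(t)}K(M;\bQ(t))\ \geq\ \dim_\bC\bC[X(M)]+\dim_\bK V\ >\ \dim_\bC\bC[X(M)].
\]
We have not determined which gluings have finite $X(M)$. Theorem \ref{main} holds in either case.

\end{document}
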